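\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\spr}{spr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
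\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Asmp}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for generalized uniform laws]{A necessary and sufficient condition for generalized uniform laws of tied-down occupation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the occupation times of an infinite ergodic transformation, conditioned on a return to a reference set at the final time, obey the Barlow--Pitman--Yor generalized uniform law. In the operator renewal setting with tail index $\alpha\in(0,1)$, this happens if and only if the return time satisfies the Caravenna--Doney condition, and then the whole occupation process converges. The same condition is shown to be necessary and sufficient for the operator strong renewal theorem. It is automatic for $\alpha>1/2$ and for tails asymptotic to $cn^{-1/2}$. Without it, the limit theorems still hold along a set of times of density one. The results apply to Gibbs--Markov first return maps and to intermittent maps.
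\end{abstract}

\subjclass{Primary 37A40; Secondary 37A50, 60F17, 60K05}
\keywords{infinite ergodic theory, operator renewal theory, strong renewal theorem, generalized uniform laws, intermittent maps}

\maketitle

\section{Introduction}

The fraction of time that Brownian motion spends above zero is arcsine distributed, whereas for the Brownian bridge it is uniform. Both facts go back to L\'evy \cite{Levy}. Barlow, Pitman and Yor \cite{BPY} found their counterparts for skew Bessel processes on several rays. For infinite ergodic transformations, arcsine laws were obtained in \cite{Tha,TZ,SY} and a functional version in \cite{Ser}. On the tails of the return time $\varphi$ to a reference set $Y$, these results ask only for regular variation.

Aaronson and Sera \cite{AS} proved the generalized uniform law for orbits that are tied down, that is, conditioned to lie in $Y$ at time $n$. Besides $\mu[Y\cap\{\varphi>n\}]\sim n^{-\alpha}\ell(n)$, they assume the local bound
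\begin{equation}\label{eq:Doney}
 \mu[Y\cap\{\varphi=n\}]=O(n^{-\alpha-1}\ell(n))
\end{equation}
and a multi-dimensional aperiodicity condition. In \cite{ASf} they treated the occupation process of a set of finite measure for Gibbs--Markov systems, taking the operator strong renewal theorem as a hypothesis. That theorem was proved for $\alpha>1/2$ by Melbourne and Terhesiu \cite{MT}, and under \eqref{eq:Doney} for all $\alpha\in(0,1)$ by Gou\"ezel \cite{Gou}, following the scalar results of Garsia and Lamperti \cite{GL} and Doney \cite{Don}. For \emph{independent} return times, Caravenna and Doney \cite[Theorem 1.4]{CD} found a necessary and sufficient condition. Their local large deviation bound has been carried over to dynamical systems \cite{MT2}, but we know of no such extension of their criterion.

In this paper we show that the Caravenna--Doney condition is equivalent to each of the following: the operator strong renewal theorem, the tied-down functional limit theorem for all occupation times jointly, and the generalized uniform law for a single occupation time. Only one-dimensional aperiodicity is needed. Under the remaining hypotheses of \cite{AS}, the same condition is necessary and sufficient for the operator norm convergence which is the main theorem of that paper.

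The following examples are verified in Section \ref{sec:appl}. In the first two, the orbit makes independent excursions from $Y$ into two sets $A_1,A_2$, and $r_{j,m}$ is the probability that an excursion spends $m$ units of time in $A_j$.

\begin{Ex}[excursions of square length]\label{Ex:square}
Let $r_{1,m}=r_{2,m}=cm^{-\alpha-1/2}$ when $m\ge1$ is a perfect square, and $r_{j,m}=0$ otherwise. The bound \eqref{eq:Doney} fails by a factor $\sqrt n$. The generalized uniform law holds if and only if $\alpha>1/4$.
\end{Ex}

\begin{Ex}[arcsine law without uniform law]\label{Ex:fail}
Let
\[
 r_{1,m}=r_{2,m}=c\big(m^{-3/2}\log(m+1)+m^{-1/2}1_{\{2,4,8,\dots\}}(m)\big).
\]
The fraction of time spent in $A_1$ is asymptotically arcsine distributed \cite{Lam}. Its tied-down distribution does not converge to the uniform one.
\end{Ex}

\begin{Ex}[Boole's transformation]\label{Ex:Boole}
Let $f(x)=x(1-x)/(1-x-x^2)$ on $[0,1/2]$ and $f(x)=1-f(1-x)$ on $(1/2,1]$. Put $A_1=[0,\sqrt2-1)$ and $Y=[\sqrt2-1,2-\sqrt2]$, and give the initial point a Riemann integrable density. Conditionally on $f^n(x)\in Y$, the process $n^{-1}\sum_{1\le k\le nt}1_{A_1}(f^k(x))$, $0\le t\le1$, converges in law to $\int_0^t1_{\{B_s>0\}}\rd s$, where $B$ is a Brownian bridge. The case $t=1$ is in \cite{AS}.
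\end{Ex}

As in \cite{Don,Gou,CD,AS}, we separate orbits with a typical number of returns from those with few returns. For the former we compare the powers of the transfer operator with an i.i.d.\ sequence in a Wiener algebra. For the latter we differentiate the generating function and obtain an inequality that bounds itself, so no local large deviation estimate is needed. Wiener's lemma was brought into operator renewal theory by Sarig \cite{Sar}, and differentiating generating functions is an old device of renewal theory, see e.g.\ \cite{CNW}. The scalar theorem of \cite{CD} is not used.

Section \ref{sec:limit} describes the limit process, Section \ref{sec:setting} lists the assumptions, and Section \ref{sec:main} contains the main results. The operator estimates are proved in Section \ref{sec:asymp}, and orbits with a typical number of returns are studied in Section \ref{sec:bulk}. Sections \ref{sec:proof} and \ref{sec:proof2} complete the proofs. Section \ref{sec:appl} gives applications.

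\section{The tied-down limit process}\label{sec:limit}

Fix $d\ge1$, $\alpha\in(0,1)$ and $\beta_1,\dots,\beta_d\ge0$ with $\sum_j\beta_j=1$. Take independent subordinators $\xi_1,\dots,\xi_d$ with $\bE[e^{-\lambda\xi_j(s)}]=\exp(-s\beta_j\lambda^\alpha)$, and put
\[
 \xi_0(s)=s,\qquad \xi=(\xi_0,\dots,\xi_d),\qquad \eta=\xi_1+\dots+\xi_d .
\]
Since $\bE[\eta(1)^{-\alpha}]=1/\Gamma(1+\alpha)$, the formula $\rd\bP^*=\Gamma(1+\alpha)\eta(1)^{-\alpha}\rd\bP$ defines a probability measure. For $s\in[0,1]$ let
\[
 W=\eta(1)^{-\alpha},\qquad \kappa(s)=\frac{\eta(s)}{\eta(1)},\qquad
 \Xi(s)=\Big(sW,\frac{\xi_1(s)}{\eta(1)},\dots,\frac{\xi_d(s)}{\eta(1)}\Big).
\]
Almost surely $\kappa$ is strictly increasing and increases only by jumps, and each jump comes from exactly one $\xi_j$. Write $\cC=C([0,1],\bR^{d+1})$, with the supremum norm and coordinates numbered from $0$ to $d$.

\begin{Def}
The \emph{tied-down limit process} $Z=(Z_0,\dots,Z_d)$ is the element of $\cC$ which satisfies $Z(\kappa(s))=\Xi(s)$ for all $s$ and is affine on each interval $[\kappa(s-),\kappa(s)]$. It is always considered under $\bP^*$.
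\end{Def}

Thus $Z_0$ is $W$ times the inverse of $\kappa$, and for $j\ge1$, $Z_j(t)$ is the measure of the part of $[0,t]$ covered by the jumps of $\kappa$ that come from $\xi_j$. We write $Z(1)=(W,U_1,\dots,U_d)$. The vector $(U_1,\dots,U_d,W)$ has the Barlow--Pitman--Yor generalized uniform distribution of \cite[Definition 2.1]{AS}. We have $W>0$, and $0<U_j<1$ whenever $0<\beta_j<1$.

\begin{Rem}\label{Rem:bridge}
By \cite{BLY,BPY,PY}, $Z$ consists of the suitably normalized local time and the occupation times of the rays for a skew Bessel bridge of dimension $2-2\alpha$. For $d=2$ and $\alpha=\beta_1=1/2$ this is the Brownian bridge, and $U_1$ is uniform. We use this only to interpret the limit.
\end{Rem}

\section{Setting}\label{sec:setting}

Let $f$ be a conservative, ergodic, measure preserving transformation of a $\sigma$-finite infinite measure space $(X,\mu)$, with transfer operator $L$. The framework is that of \cite{AS}, with weaker hypotheses.

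\begin{Asmp}[dynamical separation]\label{A:sep}
There is a measurable partition $X=Y\cup A_1\cup\dots\cup A_d$ with $\mu[Y]=1$ and $f^{-1}(A_j)\subset A_j\cup Y$ for each $j$.
\end{Asmp}

Let $\varphi(x)=\min\{k\ge1:f^k(x)\in Y\}$, let $F=f^\varphi:Y\to Y$, and let $R$ be the transfer operator of $F$. Excursions from $Y$ are labelled by the alphabet $\cE=\{(0,0)\}\cup(\{1,\dots,d\}\times\bN)$. For $e=(j,m)\in\cE$ we put $|e|=m+1$ and
\[
 Y_{e}=Y\cap\{\varphi=|e|\}\cap f^{-1}(A_j),\qquad r_e=\mu[Y_e],\qquad R_eu=R(1_{Y_e}u),
\]
with the convention $A_0=Y$. We also write
\[
 r(n)=\mu[Y\cap\{\varphi=n\}],\qquad R(z)=\sum_{e\in\cE}z^{|e|}R_e .
\]

\begin{Asmp}[regular variation]\label{A:rv}
There is a slowly varying function $\ell$ such that $n^{\alpha}\ell(n)^{-1}\sum_{m\ge n}r_{j,m}\to\beta_j$ for $j=1,\dots,d$.
\end{Asmp}

\begin{Asmp}[aperiodic renewal sequence]\label{A:op}
There is a complex Banach space $\cB\subset L^\infty(Y)$, containing the constants and with $\|u\|_{L^\infty}\le\|u\|_\cB$, on which the following hold.
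\begin{enumerate}
\item Each $R_e$ is bounded and $\|R_e\|\le Cr_e$.
\item The number $1$ is an isolated simple eigenvalue of $R$.
\item For $|z|=1$ the spectrum of $R(z)$ lies in the closed unit disc $\overline\bD$, and it does not contain $1$ unless $z=1$.
\end{enumerate}
\end{Asmp}

\emph{These three assumptions are in force from now on.} A norm without subscript is that of $\cB$ or of the algebra $\sL(\cB)$ of bounded operators, and $\spr$ is the spectral radius. The eigenprojection of $R$ at $1$ is $Pu=\int_Yu\,\rd\mu$, and $PR_eP=r_eP$. The next assumption is needed only in Theorem \ref{Thm:norm}(1). We write $\bT$ for the unit circle and $\one=(1,\dots,1)$.

\begin{Asmp}[joint aperiodicity]\label{A:joint}
All $\beta_j$ are positive, $\spr(R-P)<1$, and
\[
 \widehat R(z_1,\dots,z_d)=R_{0,0}+\sum_{j,m\ge1}z_j^mR_{j,m}
\]
has spectral radius less than $1$ on $\bT^d\setminus\{\one\}$.
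\end{Asmp}

As $R(z)=z\widehat R(z,\dots,z)$, the hypotheses of \cite[Theorem 4.1]{AS} imply Assumptions \ref{A:sep}--\ref{A:joint}. They include \eqref{eq:Doney} in addition.

For $t\ge0$, $k\ge0$ and $n\ge1$ put
\[
 b_t=\frac1{\Gamma(1-\alpha)\mu[Y\cap\{\varphi\ge t\}]},\qquad a_k=\min\{n\ge1:b_n>k\},\qquad w(n)=\frac{\Gamma(\alpha)n}{b_n}.
\]
These are regularly varying with indices $\alpha$, $1/\alpha$ and $1-\alpha$, and $b_{a_k}\sim k$. We use Potter's bounds and Karamata's theorem \cite[\S1.5]{BGT} freely. The letters $C,c$ stand for positive constants, which depend on the parameters $\eps,\delta$ only when this is indicated. For each $\lambda>0$,
\begin{equation}\label{eq:tail}
 \lim_{n\to\infty}w(n)\sum_{k>\lambda b_n}\frac1{a_k}=\frac{\Gamma(1+\alpha)}{1-\alpha}\lambda^{1-1/\alpha}.
\end{equation}

\begin{Def}[\cite{CD}]
The \emph{Caravenna--Doney condition} is
\begin{equation}\label{CD}\tag{CD}
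 \lim_{\eps\to0}\limsup_{n\to\infty}w(n)I(\eps,n)=0,\qquad\text{where}\quad I(\eps,n)=\sum_{1\le h\le\eps n}r(n-h)\frac{b_h^2}{h}.
\end{equation}
\end{Def}

\begin{Rem}\label{Rem:CD}
We recall from \cite{CD} two cases in which \eqref{CD} holds. Under \eqref{eq:Doney} we have $w(n)I(\eps,n)\le Cb_{\eps n}^2/b_n^2\to C\eps^{2\alpha}$ for $\eps\le1/2$. If $\max_{h\le n}b_h^2/h=O(b_n^2/n)$, then
\[
 w(n)I(\eps,n)\le Cb_n\,\mu[Y\cap\{(1-\eps)n\le\varphi<n\}]\to C'\big((1-\eps)^{-\alpha}-1\big).
\]
The second case covers every $\alpha>1/2$, and $\alpha=1/2$ with constant $\ell$.
\end{Rem}

Let $S_A(n)=\sum_{k=1}^n1_A\circ f^k$, extended to real times by linear interpolation, and let
\[
 \mathbf Z_n(t)=\Big(\frac{S_Y(nt)}{b_n},\frac{S_{A_1}(nt)}{n},\dots,\frac{S_{A_d}(nt)}n\Big),\qquad0\le t\le1 .
\]
For $G$ in the space $C_b(\cC)$ of bounded continuous functions, define
\[
 T_{n,G}u=1_YL^n\big(G(\mathbf Z_n)1_Yu\big),\qquad T_nu=1_YL^n(1_Yu).
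\]
For $g\in C_b(\bR^{d+1})$, the symbol $T_{n,g}$ refers to $G(\zeta)=g(\zeta(1))$. Finally put
\[
 t_n=\mu[Y\cap f^{-n}(Y)],\qquad \mu_n=\mu[\,\cdot\mid Y\cap f^{-n}(Y)].
\]
Theorem \ref{Thm:free} below shows that $t_n>0$ for all large $n$.

\section{Main results}\label{sec:main}

\begin{Thm}\label{Thm:main}
Under Assumptions \ref{A:sep}--\ref{A:op}, the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{CD} holds.
\item[(ii)] $w(n)t_n\to1$.
\item[(iii)] $w(n)T_n\to P$ in $\sL(\cB)$.
\item[(iv)] For every $G\in C_b(\cC)$,
\begin{equation}\label{eq:func}
 w(n)T_{n,G}\to\bE^*[G(Z)]P
\end{equation}
in the norm of operators from $\cB$ to $L^\infty(Y)$.
\item[(v)] Under $\mu_n$, $S_Y(n)/b_n$ converges in law to $W$.
\end{enumerate}
For any $j$ with $0<\beta_j<1$, they are also equivalent to:
\begin{enumerate}
\item[(vi)] Under $\mu_n$, $S_{A_j}(n)/n$ converges in law to $U_j$.
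\end{enumerate}
\end{Thm}

In particular, by Remark \ref{Rem:CD}, L\'evy's uniform law needs no local hypothesis when $d=2$ and both tails are asymptotic to $cn^{-1/2}$. The next theorem says what remains true when \eqref{CD} fails.

\begin{Thm}\label{Thm:free}
Under Assumptions \ref{A:sep}--\ref{A:op} alone, the following hold.
\begin{enumerate}
\item The convergence in \textup{(iv)} holds for each $G\in C_b(\cC)$ that vanishes on $\{\zeta:\zeta_0(1)\le\delta\}$ for some $\delta>0$. In particular $\liminf_nw(n)t_n\ge1$.
\item There is a set of integers of density one along which \textup{(ii)--(vi)} hold.
\end{enumerate}
\end{Thm}

We turn to convergence in $\sL(\cB)$. Part (1) below is the sharp form of \cite[Theorem 4.1]{AS}.

\begin{Thm}\label{Thm:norm}
\begin{enumerate}
\item Suppose Assumption \ref{A:joint} also holds. Then
\[
 w(n)T_{n,g}\to\bE^*[g(W,U_1,\dots,U_d)]P\quad\text{in }\sL(\cB)
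\]
for all $g\in C_b(\bR^{d+1})$ if and only if \eqref{CD} holds.
\item Suppose that \eqref{CD} holds and that, for all $k\ge1$ and $e_1,\dots,e_k\in\cE$,
\begin{equation}\label{eq:dist}
 \|R_{e_k}\cdots R_{e_1}\|\le C\int_YR_{e_k}\cdots R_{e_1}1\,\rd\mu .
\end{equation}
Then \eqref{eq:func} holds in $\sL(\cB)$ for every $G\in C_b(\cC)$.
\end{enumerate}
\end{Thm}

Condition \eqref{eq:dist} holds for Gibbs--Markov maps. We do not know whether it can be dropped from part (2).

To allow initial points outside $Y$, let $X_m$ be the set of points whose first visit to $Y$ takes place at time $m\ge0$.

\begin{Thm}\label{Thm:dens}
Assume \eqref{CD}. Let $0\le u\in L^1(X)$ be such that the functions $u_m=L^m(1_{X_m}u)$ belong to $\cB$, with $\sum_m\|u_m\|<\infty$ and $\|u_m\|=O(1/m)$. Then for every $G\in C_b(\cC)$,
\[
 w(n)1_YL^n\big(G(\mathbf Z_n)u\big)\to\bE^*[G(Z)]\int_Xu\,\rd\mu\quad\text{in }L^\infty(Y).
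\]
\end{Thm}

Integrating over a subset of $Y$ gives the conditional form.

\begin{Cor}[functional generalized uniform law]\label{Cor:cond}
In Theorem \ref{Thm:dens}, suppose $\nu=u\mu$ is a probability measure, and let $A\subset Y$ with $\mu[A]>0$. Then $\nu[f^{-n}(A)]\sim\mu[A]/w(n)$, and under $\nu[\,\cdot\mid f^{-n}(A)]$ the process $\mathbf Z_n$ converges in law to $Z$ in $\cC$.
\end{Cor}

\section{Asymptotic behaviors of operator powers}\label{sec:asymp}

\subsection{Comparison with an i.i.d.\ sequence}

For $x\in\bZ_{\ge0}^D$ write $|x|=x_1+\dots+x_D$. Let $\sA_D$ be the Banach algebra of power series $\Phi=\sum_x\Phi_xz^x$ in $D$ variables, with coefficients in $\sL(\cB)$, for which $\|\Phi\|_1=\sum_x\|\Phi_x\|$ is finite. Scalar series are regarded as central elements. We also use
\[
 \|\Phi\|_{\max}=\sup_n\sum_{|x|=n}\|\Phi_x\|.
\]
Both $\|\Phi\Psi\|_{\max}$ and $\|\Psi\Phi\|_{\max}$ are at most $\|\Phi\|_1\|\Psi\|_{\max}$.

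We need Wiener's lemma in the following form: \emph{an element of $\sA_D$ whose value at every point of $\overline\bD^D$ is invertible is invertible in $\sA_D$.} Bochner and Phillips \cite{BP} proved that an absolutely convergent Fourier series with values in a unital Banach algebra, invertible at each point of $\bT$, has an absolutely convergent inverse. For a power series invertible on $\overline\bD$ the inverse is holomorphic, hence again a power series. The stated form follows by induction on $D$, taking coefficients in $\sA_{D-1}$.

\begin{Def}
Let $K\in\sA_D$ and let $\rho$ be the generating function of a probability on $\bZ_{\ge0}^D$. The pair $(K,\rho)$ is \emph{admissible} if:
\begin{enumerate}
\item[(K1)] $\|K_x\|\le C\rho_x$ and $PK_xP=\rho_xP$ for all $x$;
\item[(K2)] $K(\one)P=PK(\one)=P$, $\spr(K(\one)-P)<1$, and $\spr K(z)<1$ on $\bT^D\setminus\{\one\}$;
\item[(K3)] for large $t$, $\sum_{|x|>t}\rho_x\le C/b_t$, and for each $i$ the coefficients in $\rho$ of the monomials $z_i^m$, $t\le m\le2t$, sum to at least $c/b_t$.
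\end{enumerate}
\end{Def}

Under Assumptions \ref{A:sep}--\ref{A:op} the \emph{lazy pair}
\begin{equation}\label{eq:lazy}
 D=1,\qquad K(z)=\tfrac12\big(I+R(z)\big),\qquad\rho(z)=\tfrac12\Big(1+\sum_nr(n)z^n\Big)
\end{equation}
is admissible, since $\lambda\mapsto(1+\lambda)/2$ maps $\overline\bD\setminus\{1\}$ into $\bD$. Under Assumption \ref{A:joint} so is the \emph{joint pair}
\begin{equation}\label{eq:jointpair}
 D=d,\qquad K=\widehat R,\qquad\rho(z)=r_{0,0}+\sum_{j,m\ge1}r_{j,m}z_j^m .
\end{equation}

\begin{Prop}[comparison]\label{Prop:comp}
For an admissible pair, as $k\to\infty$,
\[
 \|K^k-\rho^kP\|_1\to0\qquad\text{and}\qquad a_k\|K^k-\rho^kP\|_{\max}\to0 .
\]
Moreover $\|K^k\|_1\le C$ and $\|K^k\|_{\max}+\|\rho^k\|_{\max}\le C/a_k$ for all $k\ge0$.
\end{Prop}

\subsection{Proof of Proposition \ref{Prop:comp}}

By (K3) and Karamata's theorem,
\begin{equation}\label{eq:Kar}
 \sum_x\rho_x\min\{1,|x|/t\}\le C/b_t,\qquad t\ge1 .
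\end{equation}
The truncation in the following lemma is modelled on \cite[Lemma 3.2]{Gou}.

\begin{Lem}\label{Lem:scalar}
We have $|\rho|<1$ on $\bT^D\setminus\{\one\}$. For $t\ge1$, $\theta\in[-\pi,\pi]^D$ and $k\ge0$,
\begin{gather}
 |\rho(e^{\ri\theta})|\le1+\frac{C-c(t|\theta|)^{\alpha/2}}{b_t},\label{eq:char}\\
 \|(1-z^x)\rho^k\|_1\le C\min\{1,|x|/a_k\},\qquad\sum_x\rho_x\|(1-z^x)\rho^k\|_1\le\frac C{k+1},\label{eq:smooth}
\end{gather}
and $\|\rho^k\|_{\max}\le C/a_k$.
\end{Lem}

\begin{proof}
If $z\in\bT^D$ and $|\rho(z)|=1$, then $z^x=\rho(z)$ whenever $\rho_x>0$. By (K1), $K(z)=\rho(z)K(\one)$, so $z=\one$ by (K2).

For small $\theta\ne0$, apply (K3) to a coordinate with $|\theta_i|$ maximal and $t=1/|\theta_i|$. This gives $\Re(1-\rho(e^{\ri\theta}))\ge c/b_{1/|\theta|}$. By \eqref{eq:Kar}, $|1-\rho(e^{\ri\theta})|\le C/b_{1/|\theta|}$. Hence $1-|\rho(e^{\ri\theta})|\ge c/b_{1/|\theta|}$ for small $\theta$, and by compactness for all $\theta\neq0$. Potter's bounds give \eqref{eq:char} for $t|\theta|\ge1$. For $t|\theta|<1$ it is trivial.

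Next let $k$ be large, $t=a_k$ and $p=\sum_{|x|>t}\rho_x\le C/k$. Write $\rho=(1-p)\bar\rho+p\rho'$, where $\bar\rho$ and $\rho'$ are the conditional laws on $\{|x|\le t\}$ and its complement. Expand $\rho^k$ binomially and put $m=\lceil k/2\rceil$. Then
\[
 \|(1-z_i)\rho^k\|_1\le\|(1-z_i)\bar\rho^{\,m}\|_1+2^{k+1}p^{k/2},
\]
and the last term is $O(1/t)$. At $z=(e^{1/t+\ri\theta_j})_{j\le D}$, \eqref{eq:Kar} gives $|\bar\rho(z)-\rho(e^{\ri\theta})|\le C/b_t$. So $|\bar\rho(z)|^m\le C\exp(-c(t|\theta|)^{\alpha/2})$ by \eqref{eq:char}. By Cauchy's formula, the coefficient of $z^x$ in $(1-z_i)\bar\rho^{\,m}$ is at most
\[
 Ce^{-|x|/t}\int_{\bR^D}(t^{-1}+|\theta|)e^{-c(t|\theta|)^{\alpha/2}}\rd\theta\le Ce^{-|x|/t}t^{-D-1}
\]
in modulus. Summing over $x$ yields $\|(1-z_i)\rho^k\|_1\le C/a_k$. Telescoping and \eqref{eq:Kar} now give \eqref{eq:smooth}. Finally, the supremum of the summable sequence $n\mapsto\sum_{|x|=n}(\rho^k)_x$ is at most its total variation, which is at most $\|(1-z_1)\rho^k\|_1$.
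\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:comp}]
We first show that
\begin{equation}\label{eq:inside}
 |\rho(z)|<1\quad\text{and}\quad\spr K(z)<1\qquad\text{for }z\in\overline\bD^D\setminus\{\one\}.
\end{equation}
Let $\pi_z$ be the product of the harmonic measures of $z_1,\dots,z_D$ on $\bT$, with a point mass where $|z_i|=1$. It is not concentrated at $\one$. Hence $|\rho(z)|\le\int|\rho|\,\rd\pi_z<1$. The functions $k^{-1}\log\|K(\cdot)^k\|$ are subharmonic in each variable and bounded above by $\log\|K\|_1$. Fatou's lemma therefore gives $\log\spr K(z)\le\int\log\spr K\,\rd\pi_z<0$.

\emph{Factorization.} Introduce one more variable $s$, and put $Q=I-P$ and
\[
 \sigma=(1-s\rho)^{1/2}\in\sA_{D+1},\qquad\Delta=K-\rho K(\one)=\sum_x\big(K_x-\rho_xK(\one)\big)(z^x-1).
\]
As a formal series $\sigma^{-1}=\sum_kc_ks^k\rho^k$, with $c_k=O((k+1)^{-1/2})$. By (K1) and \eqref{eq:smooth}, $\|\rho^k\Delta\|_1\le C/(k+1)$. So $\sigma^{-1}\Delta=\sum_kc_ks^k\rho^k\Delta$ converges absolutely in $\sA_{D+1}$, and it vanishes at $z=\one$ because each term does.

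Let $J=\sigma^{-1}P+Q$. Since $P(I-sK)P=\sigma^2P$, $PKQ=P\Delta Q$ and $QKP=Q\Delta P$, the formal series
\[
 V=J(I-sK)J=P+Q(I-sK)Q-s\sigma^{-1}(P\Delta Q+Q\Delta P)
\]
belongs to $\sA_{D+1}$. Its value $V(\one,1)=I-(K(\one)-P)$ is invertible by (K2). At any other point of $\overline\bD^{D+1}$, (K2) and \eqref{eq:inside} show that $\sigma\ne0$ and that $I-sK$ is invertible. The identity
\[
 \sigma^2V=(P+\sigma Q)(I-sK)(P+\sigma Q)
\]
shows that $V$ is invertible there too. By Wiener's lemma $V^{-1}\in\sA_{D+1}$. As $(I-sK)^{-1}=JV^{-1}J$, we obtain
\[
 M:=(1-s\rho)(I-sK)^{-1}=(P+\sigma Q)V^{-1}(P+\sigma Q)\in\sA_{D+1},\qquad M(\one,1)=P .
\]

\emph{The norm $\|\cdot\|_1$.} Write $M=\sum_{i,x}M_{i,x}s^iz^x$. The coefficient of $s^k$ in $(I-sK)^{-1}=(1-s\rho)^{-1}M$ is
\[
 K^k=\sum_{i\le k}\sum_xz^x\rho^{k-i}M_{i,x}.
\]
For fixed $i,x$, \eqref{eq:smooth} gives $\|z^x\rho^{k-i}-\rho^k\|_1\to0$. Since $\sum_{i,x}M_{i,x}=P$ converges absolutely, dominated convergence shows that $E_k=K^k-\rho^kP$ satisfies $\|E_k\|_1\to0$. In particular $\|K^k\|_1\le C$.

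\emph{The norm $\|\cdot\|_{\max}$.} For $k\ge2$ let $p=\lfloor k/2\rfloor$ and $q=k-p$. From $K^k=\rho^pPK^q+E_pK^q$ we get
\[
 a_k\|K^k\|_{\max}\le C+C\|E_p\|_1\,a_q\|K^q\|_{\max}.
\]
The factor $C\|E_p\|_1$ is eventually below $1/2$, so $a_k\|K^k\|_{\max}$ is bounded by induction. Then $E_k=\rho^pPE_q+E_pK^q$ gives $a_k\|E_k\|_{\max}\le C(\|E_q\|_1+\|E_p\|_1)\to0$.
\end{proof}

The comparison survives perturbations of size $1/k$.

\begin{Lem}\label{Lem:pert}
Let $(K,\rho)$ be admissible and $\Lambda>0$. Uniformly over $\Delta_1,\dots,\Delta_k\in\sA_D$ with $\|\Delta_i\|_1\le\Lambda/k$, and with scalar series $\gamma_i$ defined by $P\Delta_iP=\gamma_iP$,
\[
 a_k\Big\|(K+\Delta_k)\cdots(K+\Delta_1)-\prod_{i=1}^k(\rho+\gamma_i)P\Big\|_{\max}\to0 .
\]
\end{Lem}

\begin{proof}
The first product is the sum, over $q\ge0$ and $i_1<\dots<i_q$, of the terms
\[
 K^{p_q}\Delta_{i_q}\cdots K^{p_1}\Delta_{i_1}K^{p_0},\qquad p_0+\dots+p_q=k-q .
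\]
Replacing every $K^{p}$ by $\rho^{p}P$ gives the expansion of the second product. In each term we measure the factor with the largest exponent $p$ in $\|\cdot\|_{\max}$ and all other factors in $\|\cdot\|_1$. As $p+1\ge(k+1)/(q+1)$, we have $a_k/a_p\le C(q+1)^{2/\alpha}$. There are at most $k^q/q!$ terms of order $q$. After multiplication by $a_k$ their total is thus at most $C^{q+1}\Lambda^q(q+1)^{2/\alpha}/q!$ in both expansions. This is summable, so it suffices to treat a fixed $q$.

The case $q=0$ is Proposition \ref{Prop:comp}. Let $q\ge1$ and $N\ge1$. At most $(q+1)Nk^{q-1}$ terms have an exponent less than $N$, and they contribute $O(N/k)$. In the other terms we replace the powers one at a time. The total error is at most $C_{q,\Lambda}\sup_{p\ge N}(\|E_p\|_1+a_p\|E_p\|_{\max})$. Let $k\to\infty$ and then $N\to\infty$.
\end{proof}

\subsection{Orbits with few returns}

We shall twice use the following observation: a sequence $y_n\ge0$ with $y_n\le C+\frac12\max_{m\le n}y_m$ for all large $n$ is bounded.

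\begin{Prop}\label{Prop:few}
Let $\tau_n(k)\ge0$, $n,k\ge0$, satisfy $\sum_n\tau_n(k)\le C$, $\tau_n(k)\le C/a_k$ and
\begin{equation}\label{eq:size}
 n\tau_n(k)\le C\sum_{p+q=k-1}\ \sum_{m+l+m'=n}\tau_m(p)\,l\,r(l)\,\tau_{m'}(q).
\end{equation}
If \eqref{CD} holds, then
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}w(n)\sum_{k\le\delta b_n}\tau_n(k)=0 .
\]
\end{Prop}

\begin{proof}
Put
\[
 v_n=\sum_k\tau_n(k),\qquad v_n(\delta)=\sum_{k\le\delta b_n}\tau_n(k),\qquad M_n=\max_{1\le m\le n}w(m)v_m .
\]
All of these are finite. By \eqref{eq:tail}, $w(n)v_n\le w(n)v_n(\delta)+C_\delta$. Splitting at $k=b_h$ gives $\sum_{m\le h}v_m\le Cb_h$ for $h\ge1$. If $m+m'=h$, one of $m,m'$ is at least $h/2$. Hence
\begin{equation}\label{eq:conv}
 \sum_{m+m'=h}v_mv_{m'}\le CM_n\frac{b_h^2}h,\qquad1\le h\le n .
\end{equation}

Let $\eps<1/4$, and sum \eqref{eq:size} over $k\le\delta b_n$. Consider first the terms with $m>\eps n$. The sum over $p$ is at most $v_m\le C_\eps M_n/w(n)$. The sum over $m'$ and $q\le\delta b_n-1$ is at most $C\delta b_n$. Also $\sum_{l\le n}lr(l)\le Cn/b_n$. These terms therefore total at most $C_\eps\delta nM_n/w(n)$, and the same holds for those with $m'>\eps n$. In the remaining terms $h=m+m'\le2\eps n$. We bound $l$ by $n$ and use \eqref{eq:conv}, treating $h=0$ separately. Altogether
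\begin{equation}\label{eq:boot}
 w(n)v_n(\delta)\le Cw(n)r(n)+M_n\big(C_\eps\delta+Cw(n)I(2\eps,n)\big).
\end{equation}

The term $h=1$ in \eqref{CD} shows that $w(n)r(n)\to0$. Choose $\eps$, and then $\delta$, so that the bracket in \eqref{eq:boot} is at most $1/2$ for large $n$. Then $w(n)v_n\le C_\delta+M_n/2$ for large $n$, so $M_n$ is bounded. Now let $n\to\infty$, $\delta\to0$ and $\eps\to0$ in \eqref{eq:boot}, in this order.
\end{proof}

\section{Orbits with a typical number of returns}\label{sec:bulk}

In this section and the next, $(K,\rho)$ is the lazy pair \eqref{eq:lazy}. Add to $\cE$ a letter $\partial$ with $|\partial|=0$, and put $\tR_\partial=I/2$ and $\tR_e=R_e/2$ for $e\in\cE$. Then $K=\sum_ez^{|e|}\tR_e$. For a word $\omega=(e_1,\dots,e_k)$ in the enlarged alphabet, write $k(\omega)=k$ and $\tR_\omega=\tR_{e_k}\cdots\tR_{e_1}$. Let $\Omega_n$ be the set of words with $\sum_i|e_i|=n$.

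On $Y\cap f^{-n}(Y)$ the path $\mathbf Z_n$ is determined by the successive excursions. For $\omega\in\Omega_n$, let $Z^\omega$ be the path given by the letters of $\omega$ other than $\partial$. A word of $k$ letters from $\cE$ has $k+1$ places where copies of $\partial$ can be inserted, and $2^{-k}(\sum_{i\ge0}2^{-i})^{k+1}=2$. Consequently
\begin{equation}\label{eq:words}
 T_{n,G}=\frac12\sum_{\omega\in\Omega_n}G(Z^\omega)\tR_\omega,\qquad T_n=\frac12\sum_{k\ge0}(K^k)_n .
\end{equation}
A \emph{cutoff} is a continuous function $\chi:[0,\infty)\to[0,1]$ with compact support in $(0,\infty)$. Define
\[
 T^\chi_{n,G}=\frac12\sum_{\omega\in\Omega_n}\chi\Big(\frac{k(\omega)}{2b_n}\Big)G(Z^\omega)\tR_\omega,\qquad T_n^\chi=T_{n,1}^\chi .
\]

\begin{Prop}\label{Prop:bulk}
For each cutoff $\chi$ and $G\in C_b(\cC)$,
\[
 w(n)T^\chi_{n,G}\to\bE^*[\chi(W)G(Z)]P
\]
in the norm of operators from $\cB$ to $L^\infty(Y)$. The convergence takes place in $\sL(\cB)$ if $G\equiv1$ or if \eqref{eq:dist} holds.
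\end{Prop}

We prepare two lemmas. Let $y_n(\partial)=0$. For $e=(j,m)\in\cE$, let $y_n(e)\in\bR^{d+1}$ have $1/b_n$ in coordinate $0$, have $m/n$ in coordinate $j$ if $j\ge1$, and vanish elsewhere. For $\omega\in\Omega_n$ set
\[
 \Xi^\omega(s)=\sum_{i\le sk(\omega)}y_n(e_i),\qquad0\le s\le1 .
\]
A \emph{test function} is a function of paths of the form $H(\zeta)=\exp(\ri\sum_{i=1}^N\lambda^{(i)}\cdot\zeta(s_i))$, with $s_i\in\bQ\cap[0,1]$ and $\lambda^{(i)}\in\bR^{d+1}$. For $x>0$ put
\[
 \psi_H(x,t)=\frac1{2\pi}\int_\bR e^{-\ri\theta t}\,\bE\big[e^{\ri\theta\eta(x)}H(\xi(x\,\cdot))\big]\rd\theta .
\]
The expectation is $O(e^{-cx|\theta|^\alpha})$, locally uniformly in $x$, so $\psi_H$ is continuous. For $H\equiv1$ it is the density of $\eta(x)$, which is positive for $t>0$.

\begin{Lem}[local limit theorem]\label{Lem:LLT}
Let $H$ be a test function. Uniformly for $k/b_n$ in compact subsets of $(0,\infty)$,
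\[
 \Big\|\,n\sum_{\omega\in\Omega_n,\ k(\omega)=k}H(\Xi^\omega)\tR_\omega-\psi_H\Big(\frac k{2b_n},1\Big)P\Big\|\to0 .
\]
\end{Lem}

\begin{proof}
It is enough to consider sequences with $k/(2b_n)\to x\in(0,\infty)$. Put $\lambda(s)=\sum_{i:s_i\ge s}\lambda^{(i)}$. The sum in the statement is the coefficient of $z^n$ in $K^{(k)}\cdots K^{(1)}$, where
\[
 K^{(i)}=\sum_e\exp\big(\ri\lambda(i/k)\cdot y_n(e)\big)z^{|e|}\tR_e .
\]
By \eqref{eq:Kar}, $\|K^{(i)}-K\|_1\le C/b_n$. Define $\rho^{(i)}$ by $PK^{(i)}P=\rho^{(i)}P$. Since $n/a_k$ is bounded, Lemma \ref{Lem:pert} reduces the claim to the convergence of
\[
 n\Big(\prod_{i=1}^k\rho^{(i)}\Big)_n=\frac1{2\pi}\int_{-\pi n}^{\pi n}e^{-\ri\theta}\prod_{i=1}^k\rho^{(i)}(e^{\ri\theta/n})\,\rd\theta
\]
to $\psi_H(x,1)$. By \eqref{eq:char} with $t=n$, the integrand is dominated by $C\exp(-c|\theta|^{\alpha/2})$. Assumption \ref{A:rv} gives the standard limit $b_n\sum_mr_{j,m}(1-e^{\ri\theta m/n})\to\beta_j(-\ri\theta)^\alpha$ for $\theta\in\bR$. As $b_n/n\to0$ and $\lambda$ takes finitely many values, it follows that, uniformly in $i$,
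\[
 2b_n\big(\rho^{(i)}(e^{\ri\theta/n})-1\big)=\ri\lambda_0(i/k)-\sum_{j=1}^d\beta_j\big(-\ri(\lambda_j(i/k)+\theta)\big)^\alpha+o(1).
\]
By independence of increments, the product therefore tends to $\bE[e^{\ri\theta\eta(x)}H(\xi(x\,\cdot))]$. Dominated convergence finishes the proof.
\end{proof}

\begin{Lem}\label{Lem:path}
Almost every realization of $(\Xi,Z)$ has the following property. If $\omega_n\in\Omega_n$ and $\Xi^{\omega_n}(s)\to\Xi(s)$ for all $s\in\bQ\cap[0,1]$ along some sequence $n\to\infty$, then $Z^{\omega_n}\to Z$ uniformly along it.
\end{Lem}

\begin{proof}
Let $\kappa_n(s)=(b_n/n)\Xi_0^{\omega_n}(s)+\sum_{j\ge1}\Xi_j^{\omega_n}(s)$, the rescaled duration of the first $\lfloor sk(\omega_n)\rfloor$ letters. Then $Z^{\omega_n}(\kappa_n(s))=\Xi^{\omega_n}(s)$, and $\kappa_n(s)\to\kappa(s)$ for rational $s$.

For $j\ge1$ the functions $Z_j^{\omega_n}$ are nondecreasing and $1$-Lipschitz. Any uniform limit point agrees with $Z_j$ at the points $\kappa(s)$ with $s$ rational, hence on the closure of the range of $\kappa$. Across each complementary interval $Z_j$ increases either by zero or by the full length, so the limit point equals $Z_j$ there as well.

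If $s,s'$ are rational and $\kappa(s)<t<\kappa(s')$, then all limit points of $Z_0^{\omega_n}(t)$ lie in $[sW,s'W]$. Since $\kappa$ is strictly increasing, $Z_0^{\omega_n}(t)\to Z_0(t)$ for $0<t<1$. This is clear for $t=0,1$. Monotone functions converging pointwise to a continuous function converge uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:bulk}]
\emph{Test functions.} By Lemma \ref{Lem:LLT} and convergence of Riemann sums, in $\sL(\cB)$,
\begin{equation}\label{eq:test}
\begin{split}
 \frac{w(n)}2\sum_{\omega\in\Omega_n}\chi\Big(\frac{k(\omega)}{2b_n}\Big)H(\Xi^\omega)\tR_\omega
 &\to\Gamma(\alpha)\int_0^\infty\chi(x)\psi_H(x,1)\rd x\;P\\
 &=\bE^*[\chi(W)H(\Xi)]P .
\end{split}
\end{equation}
To see the equality, note that $t\mapsto\int\chi(x)\psi_H(x,t)\rd x$ is a continuous density of the complex measure
\[
 \int_0^\infty\chi(x)\,\bE\big[H(\xi(x\,\cdot));\,\eta(x)\in\rd t\big]\rd x .
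\]
The process $(\xi_j(x\,\cdot))_{j\ge1}$ has the law of $x^{1/\alpha}(\xi_j)_{j\ge1}$. The substitution $x=t^\alpha W$ shows that the same measure has the density
\[
 \alpha t^{\alpha-1}\bE\big[W\chi(t^\alpha W)H(t^\alpha\Xi_0,t\Xi_1,\dots,t\Xi_d)\big],
\]
which is continuous for $t>0$. Comparing at $t=1$ proves \eqref{eq:test}. Taking $H\equiv1$ settles the case $G\equiv1$.

\emph{General $G$.} It suffices to prove that, for any $u_n\in\cB$ with $\|u_n\|\le1$ and any sets $B_n\subset Y$ of positive measure, the average of
\[
 w(n)T^\chi_{n,G}u_n-\bE^*[\chi(W)G(Z)]Pu_n
\]
over $B_n$ tends to zero. By linearity we may replace $u_n$ by $v_n\ge0$, where $v_n$ is one of $1$, $1+\Re u_n$, $1+\Im u_n$. The operators $\tR_\omega$ are positive on $L^\infty(Y)$, and $\overline H$ is a test function whenever $H$ is. So \eqref{eq:test} can be applied to $v_n$, with errors tending to zero in $L^\infty(Y)$. Passing to a subsequence, we may assume $\int_Yv_n\rd\mu\to c_0$. Define finite measures on $\Omega_n$ by
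\[
 m_n(\omega)=\frac{w(n)}2\chi\Big(\frac{k(\omega)}{2b_n}\Big)\frac1{\mu[B_n]}\int_{B_n}\tR_\omega v_n\,\rd\mu .
\]
By \eqref{eq:test} and L\'evy's continuity theorem, the law of $\Xi^\omega|_\bQ$ under $m_n$ converges weakly, in the product topology, to that of $\Xi|_\bQ$ under $c_0\chi(W)\bP^*$. For given $n$, the path $Z^\omega$ is a function of $\Xi^\omega|_\bQ$. Lemma \ref{Lem:path} and the extended continuous mapping theorem show that $(\Xi^\omega|_\bQ,Z^\omega)$ converges jointly to $(\Xi|_\bQ,Z)$. Thus $\int G(Z^\omega)\,\rd m_n\to c_0\bE^*[\chi(W)G(Z)]$, as required.

\emph{The case of \eqref{eq:dist}.} Take $v_n=1$ and $B_n=Y$, and let $H$ be a linear combination of test functions. Since $\|\tR_\omega\|\le C\int_Y\tR_\omega1\,\rd\mu$, the joint convergence and \eqref{eq:test} give
\[
 \limsup_{n\to\infty}\big\|w(n)T_{n,G}^\chi-\bE^*[\chi(W)G(Z)]P\big\|\le C\,\bE^*\big[\chi(W)|G(Z)-H(\Xi)|\big].
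\]
The right side can be made arbitrarily small. Indeed, $Z$ is a measurable function of $\Xi|_\bQ$, and such $H$ are dense in $L^1$ of the law of $\Xi|_\bQ$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:main} and \ref{Thm:free}}\label{sec:proof}

Put $\tau_n(k)=\|(K^k)_n\|$ and $v_n(\delta)=\sum_{k\le\delta b_n}\tau_n(k)$. By Proposition \ref{Prop:comp}, $\sum_n\tau_n(k)\le C$ and $\tau_n(k)\le C/a_k$. Differentiating $K(z)^k$ gives
\[
 n(K^k)_n=\sum_{p+q=k-1}\ \sum_{m+l+m'=n}(K^q)_{m'}\,lK_l\,(K^p)_m ,
\]
so \eqref{eq:size} holds as well.

For $0<\delta<1$ choose a cutoff $\chi_\delta$ equal to $1$ on $[\delta/2,1/(2\delta)]$. By \eqref{eq:tail}, \eqref{eq:words} and Proposition \ref{Prop:bulk}, for all large $n$,
\begin{equation}\label{eq:err}
 \|w(n)T_n-P\|\le w(n)v_n(\delta)+\gamma(\delta),
\end{equation}
where $\gamma(\delta)\to0$ as $\delta\to0$. By positivity,
\begin{equation}\label{eq:pos}
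 |(T_{n,G}-T_{n,G}^\chi)u|\le\sup|G|\,\|u\|_{L^\infty}\,(T_n-T_n^\chi)1 .
\end{equation}
Along any sequence on which (iii) holds, $w(n)(T_n-T_n^{\chi_\delta})1$ tends uniformly to $1-\bE^*[\chi_\delta(W)]$, which is small with $\delta$. So \eqref{eq:pos} and Proposition \ref{Prop:bulk} show that
\begin{equation}\label{eq:iii-iv}
 \text{(iii) implies (iv) along any sequence of integers.}
\end{equation}
Applying (iv) to $u=1$ and integrating over $Y$ gives (ii), (v) and (vi) along the same sequence.

\begin{proof}[Proof of Theorem \ref{Thm:free}]
(1) We have $Z_0^\omega(1)\le k(\omega)/b_n$. So for small $\delta$, words with $k(\omega)\le\delta b_n$ do not contribute to $T_{n,G}$. By positivity and \eqref{eq:tail}, the norm of $w(n)(T_{n,G}-T_{n,G}^{\chi_\delta})$ from $\cB$ to $L^\infty(Y)$ has upper limit at most $C\delta^{1/\alpha-1}\sup|G|$. Apply Proposition \ref{Prop:bulk} and let $\delta\to0$. The bound on $\liminf w(n)t_n$ follows by taking $0\le G\le1$, since $W>0$.

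(2) Since $\sum_n\tau_n(k)\le C$,
\[
 \frac1N\sum_{N\le n<2N}w(n)v_n(\delta)\le\frac C{b_N}(\delta b_{2N}+1).
\]
By \eqref{eq:err}, the averages of $\|w(n)T_n-P\|$ over $[N,2N)$ tend to zero. Hence (iii) holds along a set of density one, and \eqref{eq:iii-iv} applies.
\end{proof}

Statements of density-one type for renewal sequences go back to \cite{GL}; see \cite{MT} for operator versions.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Proposition \ref{Prop:few} and \eqref{eq:err} show that (i) implies (iii). We have seen that (iii) implies (iv), and that (iv) implies (ii), (v) and (vi). For the converse directions put
\[
 t_n(\delta)=\frac12\sum_{k\le\delta b_n}\int_Y(K^k)_n1\,\rd\mu ,
\]
and consider the condition
\begin{equation}\label{N}
 \lim_{\delta\to0}\limsup_{n\to\infty}w(n)t_n(\delta)=0 .
\end{equation}
We call $\frac12\int_Y\tR_\omega1\,\rd\mu\ge0$ the mass of $\omega$. The total mass of $\Omega_n$ is $t_n$.

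\emph{(v) implies (ii).} Take a cutoff $\chi$ with $\bE^*[\chi(W)]>0$. By Theorem \ref{Thm:free}(1),
\[
 w(n)t_n\int\chi(S_Y(n)/b_n)\,\rd\mu_n\to\bE^*[\chi(W)].
\]
By (v) the integral has the same limit, so $w(n)t_n\to1$.

\emph{(ii) implies \eqref{N}.} If a cutoff $\chi$ vanishes on $[0,\delta/2]$, then $t_n(\delta)\le t_n-\int_YT_n^\chi1\,\rd\mu$. Hence $\limsup_nw(n)t_n(\delta)\le1-\bE^*[\chi(W)]$. The right side can be made small when $\delta$ is small.

\emph{(vi) implies \eqref{N}.} Let $\pi_n(\eps)$ be the $\mu_n$-probability that some excursion up to time $n$ is longer than $(1-2\eps)n$. On this event $S_{A_j}(n)/n$ is within $2\eps+1/n$ of $\{0,1\}$. Since $0<U_j<1$, (vi) gives
\begin{equation}\label{eq:pi}
 \lim_{\eps\to0}\limsup_{n\to\infty}\pi_n(\eps)=0 .
\end{equation}
The words with a letter longer than $(1-2\eps)n$ have mass $\pi_n(\eps)t_n$. In any other word of $\Omega_n$, some partial sum $|e_1|+\dots+|e_i|$ lies in $[\eps n,(1-\eps)n]$. Such a word satisfies
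\[
 \sum_i|e_i|\,1_{\{|e_1|+\dots+|e_i|\le(1-\eps)n\}}\ge\eps n .
\]
Splitting the word at its $i$th letter and using \eqref{eq:words}, we see that those with $k(\omega)\le\delta b_n$ have mass at most
\[
 \frac1{\eps n}\sum_{p\le\delta b_n-1}\ \sum_{m+l\le(1-\eps)n}l\int_YT_{n-m-l}K_l(K^p)_m1\,\rd\mu
 \le\frac{C\delta}\eps\max_{\eps n\le h\le n}t_h .
\]
Here we used $\int_YT_hv\,\rd\mu\le t_h\|v\|_{L^\infty}$ for $v\ge0$, together with $\|K^p\|_1\le C$ and $\sum_{l\le n}lr(l)\le Cn/b_n$. With $M_n=\max_{1\le h\le n}w(h)t_h$ we obtain
\[
 w(n)t_n(\delta)\le(\pi_n(\eps)+C_\eps\delta)M_n .
\]
By \eqref{eq:tail}, $w(n)t_n\le w(n)t_n(\delta)+C_\delta$. By \eqref{eq:pi} we can choose $\eps$ and $\delta$ so that $w(n)t_n\le C_\delta+M_n/2$ for large $n$. Thus $M_n$ is bounded, and \eqref{N} follows from the last display.

\emph{\eqref{N} implies (i).} As in \cite{CD}, we count orbits with one long excursion. Let $p,q\in[b_h,2b_h]$, and let $m+m'=h$ with $m,m'\ge h/3$. By Lemma \ref{Lem:LLT} with $H\equiv1$, each of $h(K^p)_m$ and $h(K^q)_{m'}$ is within $o(1)$ of a multiple of $P$, uniformly as $h\to\infty$. These multiples are bounded and bounded below by a positive constant. For $l\ge1$ we have $PK_lP=r(l)P/2$ and $\|K_l\|\le Cr(l)$. Hence there is $h_0$ such that
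\[
 \int_Y(K^q)_{m'}K_l(K^p)_m1\,\rd\mu\ge\frac{c\,r(l)}{h^2}\qquad\text{for all }h\ge h_0,\ l\ge1 .
\]
Take $l=n-h$ with $h_0\le h\le\eps n$ and $\eps<1/2$. A word of $\Omega_n$ has at most one letter longer than $n/2$, so different choices of $(h,m,p,q)$ describe disjoint sets of words. For large $n$ these words have $k(\omega)\le4b_{\eps n}+1\le5\eps^\alpha b_n$. For each $h$ there are at least $chb_h^2$ choices of $(m,p,q)$. Therefore
\[
 t_n(5\eps^\alpha)\ge c\sum_{h_0\le h\le\eps n}r(n-h)\frac{b_h^2}h .
\]
By \eqref{N}, condition \eqref{CD} holds with the sum restricted to $h\ge h_0$. The term $h=h_0$ then shows that $w(n)r(n)\to0$, which takes care of the terms $h<h_0$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:norm} and \ref{Thm:dens}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{Thm:norm}]
(1) Taking $g\equiv1$ in the stated convergence gives (iii), hence \eqref{CD}. Conversely assume \eqref{CD}, and let $(K,\rho)$ be the joint pair \eqref{eq:jointpair}. Then
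\[
 T_{n,g}=\sum_{|x|+k=n}g\Big(\frac k{b_n},\frac xn\Big)(K^k)_x .
\]
Proposition \ref{Prop:few} applies to $\tau_n(k)=\sum_{|x|=n-k}\|(K^k)_x\|$. Indeed, its first two hypotheses follow from Proposition \ref{Prop:comp}, and \eqref{eq:size} follows from
\[
 (|x|+k)(K^k)_x=\sum_{p+q=k-1}\ \sum_{x'+y+x''=x}(K^q)_{x''}(|y|+1)K_y(K^p)_{x'}
\]
and $\sum_{|y|+1=l}\|K_y\|\le Cr(l)$. For the same reasons it applies to $\sum_{|x|=n-k}(\rho^k)_x$. Use these two facts for $k\le\delta b_n$, and Proposition \ref{Prop:comp} with \eqref{eq:tail} for $k>\delta b_n$. We get
\[
 w(n)\sum_{|x|+k=n}\big\|(K^k)_x-(\rho^k)_xP\big\|\to0 .
\]
Hence $\|w(n)T_{n,g}-c_nP\|\to0$ for some numbers $c_n$. Applying this to the function $1$ and using Theorem \ref{Thm:main}(iv), we find $c_n\to\bE^*[g(Z(1))]$.

(2) By \eqref{eq:words} and \eqref{eq:dist},
\[
 \|T_{n,G}-T_{n,G}^\chi\|\le C\sup|G|\int_Y(T_n-T_n^\chi)1\,\rd\mu .
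\]
After multiplication by $w(n)$, the integral tends to $1-\bE^*[\chi(W)]$ by (ii). Apply the last part of Proposition \ref{Prop:bulk} with $\chi=\chi_\delta$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:dens}]
We decompose according to the first visit to $Y$, as in \cite{MT,AS}. After averaging over arbitrary sets $B_n\subset Y$, the claim is one of weak convergence of finite measures on $\cC$. So we may assume that $G$ is Lipschitz.

Fix $m$. For each set $A$ and $t\in[0,1]$ we have $|S_A(nt)-S_A((n-m)t)\circ f^m|\le2m$. Also $b_{n-m}/b_n\to1$. So for each $\eps>0$ and all large $n$,
\[
 |G(\mathbf Z_n)-G(\mathbf Z_{n-m})\circ f^m|\le G_\eps(\mathbf Z_{n-m})\circ f^m,
\]
where $G_\eps(\zeta)=\min\{2\sup|G|,\,\eps(1+|\zeta_0(1)|)\}$. It follows that $1_YL^n(G(\mathbf Z_n)1_{X_m}u)$ differs from $T_{n-m,G}u_m$ by at most $T_{n-m,G_\eps}u_m$. Apply Theorem \ref{Thm:main}(iv) and let $\eps\to0$. This proves the theorem for $1_{X_m}u$ in place of $u$.

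The sets $X_m$ with $m>n$ contribute nothing. By (iii), those with $N<m\le n$ contribute at most $\sup|G|$ times
\[
 w(n)\sum_{N<m\le n}\|T_{n-m}\|\,\|u_m\|\le C_\eps\sum_{m>N}\|u_m\|+C\frac{b_{\eps n}}{b_n}.
\]
Here we split the sum at $m=(1-\eps)n$ with $\eps<1/2$, and used $\|u_m\|\le C/m$ and $\sum_{h\le\eps n}\|T_h\|\le Cb_{\eps n}$ for the second part. Let $n\to\infty$, $N\to\infty$ and $\eps\to0$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Gibbs--Markov first return maps}

Suppose that Assumptions \ref{A:sep} and \ref{A:rv} hold, that $F$ is a mixing Gibbs--Markov map in the sense of \cite{AD}, and that each $Y_e$ is a union of elements of its partition. Suppose also that, for $z\in\bT\setminus\{1\}$, the equation $v\circ F=z^\varphi v$ has no measurable solution $v:Y\to\bT$. Let $\cB$ be the space of Lipschitz functions for the symbolic metric.

We use the following standard facts \cite{AD,Sar}. For every cylinder $a$ of length $k$, the operator $R^k(1_a\,\cdot\,)$ has norm at most $C\mu[a]$. The operator $R$ has a spectral gap. For $z\in\bT$ the operator $R(z)$ has essential spectral radius less than $1$, and an eigenvalue $1$ produces a solution of the equation above. These facts give \eqref{eq:dist} and Assumption \ref{A:op}.

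\begin{Cor}
For such systems, \eqref{CD} is equivalent to each of the statements in Theorem \ref{Thm:main}, and to the convergence \eqref{eq:func} in $\sL(\cB)$ for all $G\in C_b(\cC)$.
\end{Cor}

\subsection{Independent excursions}

Let $(r_e)$ be any probability on $\cE$ which satisfies Assumption \ref{A:rv} and has $\gcd\{|e|:r_e>0\}=1$. Let $F$ be the Bernoulli shift on $Y=\cE^\bN$ with marginal $(r_e)$, and let $f$ be the tower over $F$ with height $|y_1|$. Let $A_j$ consist of the points strictly above those $y$ with $y_1\in\{j\}\times\bN$. Assumptions \ref{A:sep}--\ref{A:op} hold with $\cB=\bC$, on which $R_e$ is multiplication by $r_e$.

In Example \ref{Ex:square}, $b_n\asymp n^\alpha$, and the excursion lengths include $2$ and $5$. Along $n=i^2+2$ the term $h=1$ gives $w(n)I(\eps,n)\ge cn^{1/2-2\alpha}$. So \eqref{CD} fails for $\alpha\le1/4$. Let $1/4<\alpha<1/2$ and $\eps\le1/2$. The values $h\le\eps n$ with $r(n-h)>0$ are at least $\sqrt n$ apart for large $n$. Hence
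\[
 w(n)I(\eps,n)\le Cn^{1/2-2\alpha}\Big(1+\sum_{1\le i\le\eps\sqrt n}(i\sqrt n)^{2\alpha-1}\Big)\le C\big(n^{1/2-2\alpha}+\eps^{2\alpha}\big),
\]
and \eqref{CD} holds. For $\alpha\ge1/2$ it holds by Remark \ref{Rem:CD}.

In Example \ref{Ex:fail}, $\sum_{m\ge n}r_{j,m}\sim2cn^{-1/2}\log n$, so $\alpha=\beta_1=\beta_2=1/2$ and $w(n)\asymp\sqrt n\log n$. Along $n=2^i+2$ we have $w(n)r(n-1)\to\infty$. Thus \eqref{CD} fails, and so does (vi).

\subsection{Intermittent interval maps}

Let $f:[0,1]\to[0,1]$ have $d\ge2$ full increasing $C^2$ branches, the $j$th of which contains a fixed point $x_j$ with $f'(x_j)=1$. Assume that $f'$ is decreasing just to the left of $x_j$ and increasing just to the right, and that $\inf f'>1$ outside every neighborhood of $\{x_1,\dots,x_d\}$. Assume also that
\[
 |f(x)-x|\sim c_j|x-x_j|^{1+1/\alpha}\ell^*(|x-x_j|)\qquad(x\to x_j),
\]
with $c_j>0$ and $\ell^*$ slowly varying at $0$. Let $\mu$ be the absolutely continuous invariant measure.

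By \cite[Theorem 8.2]{AS}, there are intervals $A_j\ni x_j$ with complement $Y$, and a space $\cB$, for which Assumptions \ref{A:sep}--\ref{A:joint} and \eqref{eq:Doney} hold once $\mu[Y]=1$. By the same theorem, if $v\ge0$ is Lipschitz and $u\,\rd\mu=v\,\rd x$, then $u$ satisfies the hypotheses of Theorem \ref{Thm:dens}.

\begin{Cor}
For these maps, let $\nu$ be a probability measure with Riemann integrable density, and let $A\subset Y$ have positive measure. Under $\nu[\,\cdot\mid f^{-n}(A)]$, the process $\mathbf Z_n$ converges in law to $Z$ in $\cC$.
\end{Cor}

\begin{proof}
Enclose the density between Lipschitz functions $0\le v^-\le v^+$ with $\int_0^1(v^+-v^-)\,\rd x$ arbitrarily small. Apply Theorem \ref{Thm:dens} to both, with $G\ge0$, and use the positivity of $L$.
\end{proof}

For the map in Example \ref{Ex:Boole}, the sets chosen in \cite{AS} are those given there, and $\alpha=\beta_1=\beta_2=1/2$. The example follows by Remark \ref{Rem:bridge}.

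\end{document}
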